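\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
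\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Four-dimensional real division algebras]
{On the classification of four-dimensional real division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Math. Subj. Class.} 17A35, 14P05, 15A69, 57S15.}

\begin{abstract}
We first give an explicit construction of all four-dimensional real division algebras, assuming no identities and no symmetry. Then we determine their moduli. The isomorphism classes of the unital ones correspond, homeomorphically and with preservation of automorphism groups, to the orbits of $\SO(3)$ on $\RR^3\otimes\RR^3\otimes\RR^3$. The isomorphism classes of all of them form four copies of $(\SO(3)\times\SO(3)\times\RR^{45})/\SO(3)$. We also show that the space of division algebra multiplications on $\RR^4$ deformation retracts onto the space of those satisfying $|xy|=|x||y|$.
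\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional real division algebra has dimension $1$, $2$, $4$, or $8$ \cite{BM,Ke}. What these algebras are is a different question. In dimension $1$ there is only $\RR$, and in dimension $2$ several complete classifications are available \cite{Die2,HP}. Beyond that the problem has remained unsolved; see \cite{Da} for a survey. This paper deals with dimension $4$.

Earlier results in this dimension concern special classes. The quadratic division algebras were classified by Osborn \cite{Os} and Dieterich \cite{Die}. Bre\v sar, \v Semrl, and \v Spenko \cite{BSS} extended this to locally complex algebras, whose isomorphism classes they identified with the orbits of the orthogonal group on pairs consisting of a $3\times3$ matrix and a vector. Also understood are the power-commutative division algebras \cite{DR} and the isotopes of the quaternions, which include the absolute valued algebras \cite{Da2,DD}, and much is known about algebras with many derivations \cite{BO}. All these families are thin. The quadratic division algebras depend on $9$ parameters, while the unital division algebras depend on $24$ and the general ones on $48$. We shall see that a description by orbits of the rotation group exists nevertheless for the whole class.

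Section \ref{con} contains the algebraic part of the work. Its key result says that if an $8$-dimensional space of real $3\times4$ matrices contains no matrix of rank one, then some linear combination of the $2\times2$ minors is positive definite on it. Such a combination turns out to encode a copy of the quaternions $\HH$, and in this way $\HH$ appears behind every four-dimensional division algebra. The outcome is Theorem \ref{Texp}, which produces all these algebras by one formula, with parameters subject to two explicit inequalities.

The list in Theorem \ref{Texp} has repetitions, and the rest of the paper is about the isomorphism problem. In Section \ref{uni} we obtain a continuous family $A_t$, $t\in\RR^3\otimes\RR^3\otimes\RR^3$, which contains every unital four-dimensional division algebra, and in which the isomorphisms $A_t\to A_{t'}$ are exactly the rotations taking $t$ to $t'$ (Theorem \ref{Tuni}). It follows that all division multiplications on $\RR^4$ can be deformed, simultaneously and without creating zero divisors, into normed ones. Comparisons of this kind between division algebras and normed algebras are of interest for fibrations of spheres by great spheres \cite{GWY}. In Section \ref{gen} we drop the unity (Theorem \ref{MT}). One consequence is that the double sign of Darp\"o and Dieterich \cite{DD} is the only deformation invariant in dimension $4$.

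The families in Theorems \ref{Tuni} and \ref{MT} are obtained by topological arguments and involve choices. Unlike the family in Theorem \ref{Texp}, they are not given by closed formulas. We make no claims about dimension $8$.

\section{Preliminaries}\label{pre}

Let $V=\im\HH$, with standard basis $e_1,e_2,e_3$. We regard $\Or(3)$ as the group of orthogonal maps of $\HH$ fixing $1$. Thus $\SO(3)$ is the automorphism group of $\HH$, and $\Or(3)=\SO(3)\times\{1,\kappa\}$, where $\kappa(x)=\bar x$. By $V_d$ we denote the irreducible real representation of $\SO(3)$ of dimension $d$, and we set
$$
E=V\otimes V\otimes V\cong V_1\oplus3V_3\oplus2V_5\oplus V_7 .
$$
We write $\Pos(X)$ for the set of positive definite operators of determinant $1$ on a Euclidean space $X$. It parametrizes the {\em conformal structures} on $X$, i.e., the inner products up to positive factors.

A bilinear map $m$ is {\em nonsingular} if $m(x,y)=0$ implies $x=0$ or $y=0$. A four-dimensional division algebra is given by a point of the open set $\D$ of nonsingular maps $\HH\times\HH\to\HH$. The isomorphism classes are the orbits of the action $(g\cdot m)(x,y)=g\,m(g^{-1}x,g^{-1}y)$ of $\GL(\HH)$, the group of invertible real linear maps. The multiplications $h\,m(fx,gy)$ with $f,g,h\in\GL(\HH)$ are the {\em isotopes} of $m$. For $x\neq0$, the signs $\e_1,\e_2$ of the determinants of $m(x,\cdot)$ and $m(\cdot,x)$ do not depend on $x$. The pair $(\e_1,\e_2)$ is the {\em double sign} of $m$ \cite{DD}.

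Since a real binary cubic has a nontrivial zero,
\begin{equation}\label{odd}
\mbox{there is no nonsingular bilinear map $\RR^2\times\RR^3\to\RR^3$.}
\end{equation}
Let $X,Y\in\{V,\HH\}$. By \eqref{odd}, a nonsingular map $m:X\times Y\to\HH$ is surjective as a linear map on $X\otimes Y$, so its kernel determines it up to composition with an element of $\GL(\HH)$. These kernels form an open subset $\K(X,Y)$ of a Grassmannian: they are the subspaces of codimension $4$ that contain no nonzero tensor $x\otimes y$. We abbreviate $\K=\K(\HH,\HH)$. Restriction gives continuous maps $\K\to\K(V,\HH)\to\K(V,V)$.

Our first lemma is an instance of the method of Kempf and Ness \cite{KN}.

\begin{lemma}\label{LKN}
Let $X\in\{V,\HH\}$ and let $m:X\times X\to\HH$ be nonsingular. Among the triples of inner products on $X$, $X$, $\HH$ that have the standard volumes, exactly one minimizes the Hilbert--Schmidt norm of $m$. It depends continuously on $m$.
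\end{lemma}

\begin{proof}
The triples form a symmetric space of nonpositive curvature. In suitable bases, the square of the norm along a nonconstant geodesic is
$$
\sum_{i,j,k}m_{ijk}^2\,e^{s(a_i+b_j+c_k)},
$$
where the sequences $a,b,c$ are nonincreasing, have sum $0$, and are not all zero. It suffices to show that $a_i+b_j+c_k>0$ for some $m_{ijk}\ne0$. For then our function has positive definite Hessian and tends to infinity along every ray. Hence it has a unique minimum, to which the implicit function theorem applies.

Suppose that there is no such term. The first basis vector, multiplied by the first $j$ basis vectors, spans a space of dimension $j$, which cannot lie in the span of the last $j-1$ basis vectors of the target. Therefore $a_1+b_j+c_{5-j}\le0$, and likewise $a_j+b_1+c_{5-j}\le0$, for $j\le\dim X$. If $X=\HH$, summing over $j$ gives $a=b=0$, and then $c=0$. If $X=V$, it gives $3a_1\le c_1$ and $3b_1\le c_1$. In this case \eqref{odd} shows that $m_{ij1}\neq0$ for some $i\le2$ and some $j$, so that $a_2+b_3+c_1\le0$. Similarly $a_3+b_2+c_1\le0$. Thus $2c_1\le a_1+b_1\le\frac23c_1$, and again $a=b=c=0$, a contradiction.
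\end{proof}

In particular, every $K\in\K(X,X)$ determines {\em canonical} conformal structures on the two factors, continuously and equivariantly under $\GL(X)^2$. We call $K\in\K$ {\em balanced} if both are standard, and denote the set of balanced $K$ by $\K^b$.

Next we fix some language for group actions. All maps between spaces are continuous. Let a Lie group $\Gamma$ act on $M$, let $\Lambda$ be a closed subgroup, and let $S$ be a $\Lambda$-space. As usual, $\Gamma\times_\Lambda S$ is the quotient of $\Gamma\times S$ by $(g\lambda,s)\sim(g,\lambda s)$. We write $M=\Gamma\times_\Lambda S$ if there is a $\Lambda$-map $j:S\to M$, called a {\em slice}, such that $[g,s]\mapsto gj(s)$ is a homeomorphism. Then $gj(s)=j(s')$ holds if and only if $g\in\Lambda$ and $gs=s'$. This construction is transitive in the groups, and has the following elementary properties.

\smallskip
(a) If $\pi:M\to\Gamma/\Lambda$ is equivariant, then the fibre over the base point is a slice.

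(b) If $j$ is a slice and $\gamma:S\to\Gamma$ satisfies $\gamma(\lambda s)=\lambda\gamma(s)\lambda^{-1}$, then $s\mapsto\gamma(s)j(s)$ is a slice.

(c) If $W$ is a $\Gamma$-space, then $(\Gamma\times_\Lambda S)\times W=\Gamma\times_\Lambda(S\times W)$.
\smallskip

We also recall that, for a compact Lie group, an equivariant vector bundle over an invariant open convex neighbourhood of $0$ in a representation is equivariantly isomorphic to the product of the base and the fibre at $0$.

\begin{lemma}\label{Lconv}
Let a compact Lie group act on a vector bundle $\E$ over a metrizable space $M$. Let $\C\subseteq\E$ be an invariant open set whose fibres $\C_p$ are nonempty and convex.
\begin{enumerate}
\item[(i)] The map $\C\to M$ has an equivariant section $c$, and is an equivariant homotopy equivalence.
\item[(ii)] Suppose that $\C_p=\{a\mid\ell(a)>0\mbox{ for all }\ell\in F_p\}$, where $F_p$ is a nonempty compact set of linear functionals depending continuously on $p$. Then some invariant subset of $\C$ projects homeomorphically both onto the space of rays $\C/\RR_{>0}$ and onto the vector bundle $\E/\RR c$.
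\end{enumerate}
\end{lemma}

\begin{proof}
For (i), patch local sections by a partition of unity, average over the group, and contract the fibres linearly. For (ii), put
$$
\nu(a)=\min_{\ell\in F_p}\ell(a)/\ell(c(p))=\sup\{s\mid a-sc(p)\in\C_p\},\qquad a\in\E_p.
$$
This function is continuous, invariant, and positively homogeneous. Moreover, $\C=\{\nu>0\}$ and $\nu(a+sc)=\nu(a)+s$. Hence the set $\{\nu=1\}$ has the required properties.
\end{proof}

\section{Construction of division algebras}\label{con}

A {\em null form} on $X\otimes Y$ is a quadratic form that vanishes on all tensors $x\otimes y$. The null forms are the linear combinations of $2\times2$ minors, so they constitute the space $\bigwedge^2X^*\otimes\bigwedge^2Y^*$. Let $\mu:\HH\otimes\HH\to\HH$ be the multiplication of quaternions. Our basic example is
$$
q(k)=|k|^2-|\mu(k)|^2,\qquad k\in\HH\otimes\HH,
$$
where $|k|$ is the Euclidean norm. We denote its restrictions also by $q$.

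For $Y\in\{V,\HH\}$ let $\mu_Y$ be the restriction of $\mu$ to $V\otimes Y$, and let $\mu_Y^*$ be its adjoint. Then $\mu_\HH\mu_\HH^*=3$, while $\mu_V\mu_V^*$ equals $3$ on $\RR$ and $2$ on $V$. It follows that $q$ is positive definite on $\ker\mu_Y$ and negative definite on $\mu_Y^*(\HH)$, and these spaces are $q$-orthogonal. So $q$ has signature $(5,4)$ on $V\otimes V$ and $(8,4)$ on $V\otimes\HH$.

A subspace on which a null form is definite clearly contains no tensor of rank one. The converse is known to fail, already for $3\times3$ matrices; this question has been studied in the calculus of variations \cite{BFJK,LP}. We show that the converse does hold for the subspaces we need. The idea of expressing an extremal positive functional through the points of a finite linear section is borrowed from work on sums of squares \cite{Bl,BSV}.

\begin{proposition}\label{Ptame}
Let $Y\in\{V,\HH\}$ and $K\in\K(V,Y)$. Then some null form on $V\otimes Y$ is positive definite on $K$.
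\end{proposition}

\begin{proof}
Let $n=\dim Y$, and let $\Sigma\subseteq\PP((V\otimes Y)_\CC)$ be the Segre variety of complex tensors of rank one. It is smooth and irreducible, of dimension $n+1$ and degree $d=n(n+1)/2$. Its ideal is generated by the null forms, and its homogeneous coordinate ring is Cohen--Macaulay \cite{BV}, with Hilbert series
$$
\sum_{l\ge0}\binom{l+2}{2}\binom{l+n-1}{n-1}z^l=\frac{1+(2n-2)z+\binom{n-1}{2}z^2}{(1-z)^{n+2}}.
$$

Suppose the proposition is false. Separating the restrictions of the null forms from the open cone of positive definite forms on $K$, we get a nonzero positive semidefinite tensor $\rho\in S^2K$ that is annihilated by all null forms. Choose such a $\rho$ of minimal rank, and let $R\subseteq K$ be its range.

We claim that $\PP(R_\CC)$ does not meet $\Sigma$. Indeed, let $k\in R_\CC$ have rank one. As $K$ has no real elements of rank one, $\re k$ and $\im k$ are linearly independent. Hence
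$$
\sigma=k^2+\bar k^2=2(\re k)^2-2(\im k)^2\in S^2R
$$
is indefinite, and it is annihilated by all null forms. For a suitable real $s$ the tensor $\rho+s\sigma$ is positive semidefinite of smaller rank than $\rho$. It is not zero, since $\sigma$ is indefinite. This proves the claim. In particular, $\dim R\le2n-2$.

Let $\G$ be the Grassmannian of complex subspaces $F$ of dimension $2n-1$ with $R_\CC\subseteq F\subseteq(V\otimes Y)_\CC$. The hyperplanes containing $R_\CC$ have no common point on $\Sigma$. By Bertini's theorem, there is therefore a nonempty Zariski open set $\G^\circ\subseteq\G$ of spaces $F$ for which $\PP(F)$ meets $\Sigma$ transversally, in $d$ points $[k_1],\dots,[k_d]$. The $n+1$ linear equations of such an $F$ form a regular sequence in the coordinate ring of $\Sigma$. The quotient is Cohen--Macaulay and generically reduced, hence reduced, and its Hilbert function is $1,2n-1,d,d,\dots$. Thus the $k_i$ span $F$, the $k_i^2$ are linearly independent, and every quadratic form on $F$ vanishing at the $k_i$ is the restriction of a complex null form. Since $\rho\in S^2F$, there is a unique decomposition
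$$
\rho=\rho_1+\dots+\rho_d,\qquad\rho_i\in\CC k_i^2.
$$

The variety of pairs $([k],F)\in\Sigma\times\G$ with $k\in F$ is, by the claim, a Grassmann bundle over $\Sigma$. So it is irreducible, and its part over $\G^\circ$ is a connected $d$-sheeted covering of $\G^\circ$. On this covering, $([k_i],F)\mapsto\rho_i$ is a holomorphic map that is not identically zero. Consequently, the spaces $F$ for which some $\rho_i$ vanishes form a proper analytic subset of $\G^\circ$.

The real points of $\G$ that contain no real tensor of rank one form an open subset of $\G(\RR)$. It is nonempty, because $\dim K=3n-4\ge2n-1$. Such a set meets $\G^\circ$, and the intersection is not contained in a proper analytic subset. We can therefore choose a real $F\in\G^\circ$ such that no $[k_i]$ is real and no $\rho_i$ is zero. Then the $\rho_i$ occur in conjugate pairs, and after renumbering and rescaling we have
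$$
\rho=\sum_{i=1}^{d/2}\bigl((\re k_i)^2-(\im k_i)^2\bigr).
$$
Now $d/2<2n-1$ for both $n=3$ and $n=4$. Hence some nonzero real functional $\varphi$ on $F$ vanishes at all $\re k_i$, $i\le d/2$. As the $k_i$ and their conjugates span $F$, it does not vanish at all $\im k_i$. But then $\rho(\varphi,\varphi)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lq}
Let $Y\in\{V,\HH\}$. A null form $\theta$ on $V\otimes Y$ that is positive definite on a subspace of codimension $4$ lies in the $\GL(V)\times\GL(Y)$-orbit of $q$.
\end{lemma}

\begin{proof}
View $\theta$ as the linear map $\bigwedge^2V\to\bigwedge^2Y^*$ that sends $u\wedge u'$ to the alternating form $(y,y')\mapsto\theta(u\otimes y+u'\otimes y')$. If $u\wedge u'\ne0$ and this form has rank $r$, then $\theta$ has signature $(r,r)$ on $u\otimes Y+u'\otimes Y$. Our assumption therefore gives $r\ge2\dim Y-4$. Every element of $\bigwedge^2V$ is decomposable, so $\theta$ is injective.

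If $Y=V$, its image is all of $\bigwedge^2V^*$. If $Y=\HH$, its image is a $3$-dimensional space on which the Pfaffian is definite. The group $\GL(\HH)$ permutes such spaces transitively, since $\SL_4(\RR)$ maps onto the identity component of $\SO(3,3)$, and a reflection changes the sign of the Pfaffian. All this applies to $q$ as well. So in both cases we may assume that $\theta=q\circ h$ with $h\in\GL(\bigwedge^2V)$. One of $\pm h$ has positive determinant, and hence equals $\bigwedge^2f$ for some $f\in\GL(V)$. Thus $\theta$ lies in the orbit of $q$ or of $-q$, and the signature excludes $-q$.
\end{proof}

The subspaces of codimension $4$ in $V\otimes Y$ on which $q$ is positive definite are the graphs of the strict contractions from $(\ker\mu_Y,q)$ to $(\mu_Y^*(\HH),-q)$. Each of them is therefore the kernel of exactly one map
$$
m_B=\mu_Y+B,\qquad B\in\Hom(V\otimes Y,\HH),\quad B\mu_Y^*=0,
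$$
and the operators $B$ that occur form the open unit ball $\B_Y$ of an $\SO(3)$-invariant norm. We identify $B$ with $\ker m_B$ when convenient. For $Y=\HH$ write $B(e_i\otimes y)=B_iy$. Since $\mu_\HH^*z=-\sum e_i\otimes e_iz$ and $q(\frac13\mu_\HH^*z)=-\frac23|z|^2$, the ball $\B_\HH$ is given by
\begin{equation}\label{ball}
\sum_{i=1}^3B_i(e_iz)=0\quad\mbox{for all $z\in\HH$},\qquad\Bigl\|\sum_{i=1}^3B_iB_i^T\Bigr\|<\frac32 .
\end{equation}

We now consider the two ways of adding one dimension. An extension of $m:V\times V\to\HH$ to $V\times\HH$ is determined by $C=m(\cdot,1)\in\Hom(V,\HH)$. It is nonsingular if and only if
$$
\Delta_y(C)=\det\bigl(Cy,m(y,e_1),m(y,e_2),m(y,e_3)\bigr)
$$
is nonzero for all unit vectors $y\in V$. An extension of $m:V\times\HH\to\HH$ to $\HH\times\HH$ is determined by $C=m(1,\cdot)\in\Hom(\HH,\HH)$. It is nonsingular if and only if
\begin{equation}\label{Delta}
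\Delta_y(C)=\det\bigl(Cy,m(e_1,y),m(e_2,y),m(e_3,y)\bigr)
\end{equation}
is nonzero for all unit vectors $y\in\HH$. Spheres are connected and $\Delta_y$ is linear. So in either case the nonsingular extensions form the set $\C_m\cup(-\C_m)$, where
$$
\C_m=\{C\mid\Delta_y(C)>0\mbox{ whenever }|y|=1\}
$$
is an open convex cone.

\begin{lemma}\label{Lext}
For every nonsingular $m:V\times Y\to\HH$ the cone $\C_m$ is nonempty. If $m=m_B$ with $B\in\B_\HH$, then it contains the identity $I$.
\end{lemma}

\begin{proof}
By Proposition \ref{Ptame} and Lemma \ref{Lq} we may assume that $m=m_B$ with $B\in\B_Y$. Let $Y=\HH$. The tensor $k_y=1\otimes y-\frac12\mu_\HH^*y$ satisfies $\mu(k_y)=-\frac12y$. It is therefore $q$-orthogonal to $V\otimes\HH$, and $q(k_y)=\frac32|y|^2$. The kernel of the extension given by $C=\frac32I$ is the sum of $\ker m_B$ and $\{k_y\mid y\in\HH\}$. Thus $q$ is positive definite on it, and the extension is nonsingular. The sign of $\Delta_y(I)$ is constant on $\B_\HH$, and it is positive for $B=0$. For $Y=V$ we argue in the same way with $k_y=y\otimes1-\mu_V^*y$, for which $\mu(k_y)=-y$ and $q(k_y)=2|y|^2$, and with $Cy=2y$.
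\end{proof}

In particular, every $3$-dimensional space of real $4\times4$ matrices whose nonzero elements are invertible lies in a $4$-dimensional space with the same property. We can now write down all four-dimensional division algebras.

\begin{theorem}\label{Texp}
Let $B_1,B_2,B_3$ be real linear operators on $\HH$ satisfying \eqref{ball}, let $C$ be an operator of trace $0$, and let
$$
s>\max_{|y|=1}\left(-\frac{\det(Cy,\ e_1y+B_1y,\ e_2y+B_2y,\ e_3y+B_3y)}{\det(y,\ e_1y+B_1y,\ e_2y+B_2y,\ e_3y+B_3y)}\right).
$$
(The denominator is positive.) Then $\HH$ is a division algebra under the product
$$
\Bigl(x_0+\sum_{i=1}^3x_ie_i\Bigr)\circ y=x_0(sy+Cy)+\sum_{i=1}^3x_i(e_iy+B_iy).
$$
Up to isomorphism, the four-dimensional real division algebras are precisely the isotopes of these algebras.
\end{theorem}

\begin{proof}
By \eqref{Delta} and Lemma \ref{Lext}, the condition on $s$ says that $sI+C\in\C_{m_B}$. This gives the first assertion. Conversely, let $m\in\D$. By Proposition \ref{Ptame} and Lemma \ref{Lq}, after passing to an isotope, the restriction of $m$ to $V\times\HH$ is $m_B$ with $B\in\B_\HH$. Then $m(1,\cdot)\in\pm\C_{m_B}$, and the isotopy $x_0\mapsto-x_0$ removes the minus sign.
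\end{proof}

\section{Unital division algebras}\label{uni}

The group $\PGL(\HH)^2$ acts on $\K$. Let $G$ and $P$ be the stabilizers in $\PGL(\HH)$ of the line $\RR$ and of the hyperplane $V$, respectively. We identify $G$ with the group of invertible linear maps fixing $1$. Further, $P=N\rtimes\SL(V)$, where $N$ consists of the invertible maps that are the identity on $V$. Both $G$ and $P$ act transitively on the conformal structures on $\HH$, with stabilizer $\Or(3)$. The group $G$ is the one relevant to unital algebras, while $P$ is compatible with the extensions of the preceding section. The balanced kernels allow us to pass from one to the other. In the following proposition $\SO(3)$ is embedded diagonally.

\begin{proposition}\label{Pkey}
$\K^b=\Or(3)^2\times_{\SO(3)}E$ and $\K=G^2\times_{\SO(3)}E$.
\end{proposition}

\begin{proof}
We shall not parametrize $\K(V,V)$ itself. What makes this unnecessary is that the choice of a positive null form involves the same representation of $\SO(3)$ as the choice of an extension to $V\times\HH$.

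\smallskip
{\sc Claim 1}: There is an $\SO(3)$-invariant set $S\subseteq\B_V$ such that
\begin{gather}
\K(V,V)=\SL(V)^2\times_{\SO(3)}S,\label{k1}\\
\SL(V)^2\times_{\SO(3)}(S\times V_3\times V_5\times V_5)=\SL(V)^2\times_{\SO(3)}\B_V.\label{k2}
\end{gather}

Let $M$ be the set of pairs $([\theta],p)$, where $[\theta]$ is the positive ray through a null form on $V\otimes V$ in the $\GL(V)^2$-orbit of $q$, and $p$ is a conformal structure on the first factor. Scalars act trivially, and the first conformal structure can be moved arbitrarily by the pairs $(f,(f^{T})^{-1})$, which preserve $q(k)=\operatorname{tr}(k^2)-(\operatorname{tr}k)^2$. Hence $\SL(V)^2$ acts transitively on $M$. If $(f,g)$ fixes $[q]$ and the standard $p$, then $f\in\SO(3)$ and $\bigwedge^2(f^{-1}g)$ is a scalar, so that $g=f$. Thus $M=\SL(V)^2/\SO(3)$.

For $K\in\K(V,V)$ use the inner products of Lemma \ref{LKN} to define the function
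$$
\theta\mapsto\log\det(\theta|_K)-\|\theta\|^2
$$
on the cone of null forms positive definite on $K$. This cone is nonempty by Proposition \ref{Ptame}. The function has negative definite Hessian, and tends to $-\infty$ at the boundary and at infinity. So it has a unique maximum point $\theta_K$, which depends continuously on $K$. By Lemma \ref{Lq}, the ray $[\theta_K]$ and the first canonical conformal structure define an equivariant map $\K(V,V)\to M$. Its fibre $S$ over the base point lies in $\B_V$ and satisfies \eqref{k1}.

Now consider the space of all triples $(K,[\theta],p)\in\K(V,V)\times M$ with $\theta$ positive definite on $K$. Projecting it to $M$, we see that it equals the right-hand side of \eqref{k2}. On the other hand, we can project it to $\K(V,V)$ and look at the part over $S$. The conformal structures $p$ contribute a factor $\Pos(V)\cong V_5$. The null forms constitute the representation $V_1\oplus V_3\oplus V_5$. By Lemma \ref{Lconv}\,(ii), applied with the constant section $q$, the rays $[\theta]$ contribute a factor $V_3\times V_5$. This gives the left-hand side of \eqref{k2}.

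\smallskip
{\sc Claim 2}: $\K=P^2\times_{\SO(3)}(S\times V_3\times V_5\times V_5\times W)$, where $W=\RR\oplus V\oplus V$.
\smallskip

The fibre of $\K(V,\HH)\to\K(V,V)$ over $B\in\B_V$ is $\C_m\cup(-\C_m)$, where $m=m_B$. The copy of $N$ in the second factor acts on it freely, by the maps
$$
C\mapsto\lambda C+m(\cdot,v),\qquad\lambda\ne0,\ v\in V.
$$
Let $\E_m$ be the orthogonal complement of $\{m(\cdot,v)\mid v\in V\}$ in $\Hom(V,\HH)$. As $\Delta_y$ vanishes on the maps $m(\cdot,v)$, every $N$-orbit meets $\C_m\cap\E_m$ in exactly one ray. Lemmas \ref{Lext} and \ref{Lconv} thus provide an $\SO(3)$-invariant continuous cross-section of the $N$-orbits, which is a vector bundle over $\B_V$. Its fibre at $B=0$ is obtained from $\Hom(V,\HH)=V_1\oplus2V_3\oplus V_5$ by removing $V_3$ and $V_1$. The cross-section is therefore $\B_V\times V_3\times V_5$.

Each point of this cross-section is a nonsingular map $m:V\times\HH\to\HH$. We repeat the argument for the extensions of these maps to $\HH\times\HH$, using the copy of $N$ in the first factor. This time we remove $V_3$ and $V_1$ from $\Hom(\HH,\HH)=2V_1\oplus3V_3\oplus V_5$, and are left with $V_5\oplus W$. So the part of $\K$ over $\B_V$ is
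$$
(N^2\rtimes\SO(3))\times_{\SO(3)}(\B_V\times V_3\times V_5\times V_5\times W),
$$
compatibly with the projection to $\B_V$. Restrict this to $S$. Since $P^2=N^2\rtimes\SL(V)^2$ and $N^2$ acts trivially on $\K(V,V)$, the claim follows from \eqref{k1} and (a).

\smallskip
The representation $W$ extends to $\SL(V)^2$, acting through the first factor. Multiply \eqref{k2} by $W$, apply (c), and pass from $\SL(V)^2$ to $P^2$. By Claim 2 we get $\K=P^2\times_{\SO(3)}(\B_V\times W)$. The ball $\B_V$ is radially homeomorphic to
$$
\Hom(\ker\mu_V,\HH)=V_5\otimes(V_1\oplus V_3)=V_3\oplus2V_5\oplus V_7.
$$
Hence $\B_V\times W\cong E$, and we have a slice $j:E\to\K$ for $P^2$.

The elements $g\in P$ with $g|_V$ positive definite and $g(1)\in1+V$ form a cross-section of $P/\Or(3)$ that is invariant under conjugation by $\SO(3)$. For each $t\in E$, a unique pair of them takes the standard conformal structures to the canonical ones of $j(t)$. Applying the inverse pair and using (b), we may assume that all $j(t)$ are balanced. Then $(g,g')j(t)$, $g,g'\in P$, is balanced if and only if $g,g'\in\Or(3)$. This proves the first formula. The second one follows, because $\K=G^2\times_{\Or(3)^2}\K^b$ by (a).
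\end{proof}

\begin{remark}\label{Rcomp}
It follows that $\K$ has four connected components, which are permuted simply transitively by $\{1,\kappa\}^2$. They contain the kernels of the products $xy$, $\bar xy$, $x\bar y$, and $\bar x\bar y$. We denote the first component by $\K_0$ and set $\K_0^b=\K_0\cap\K^b$. Since $\kappa$ is central in $\Or(3)$, we have $\K_0^b=\SO(3)^2\times_{\SO(3)}E$.
\end{remark}

Let $\U\subseteq\D$ be the set of multiplications for which $1$ is the unity. Its $G$-orbits are the isomorphism classes of four-dimensional unital division algebras.

\begin{theorem}\label{Tuni}
We have $\U=G\times_{\SO(3)}E$. Thus there is a continuous family of unital division algebras $A_t$, $t\in\RR^3\otimes\RR^3\otimes\RR^3$, on the vector space $\HH$ such that:
\begin{enumerate}
\item[(i)] every four-dimensional unital real division algebra is isomorphic to some $A_t$;
\item[(ii)] the isomorphisms $A_t\to A_{t'}$ are exactly the maps $Q\in\SO(3)$ satisfying $(Q\otimes Q\otimes Q)t=t'$;
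\item[(iii)] the induced map $E/\SO(3)\to\U/G$ is a homeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
For $K=\ker m\in\K$ put $\pi(K)=m(\cdot,1)^{-1}\circ m(1,\cdot)\in G$. This does not depend on the choice of $m$, and $\pi((g,g')K)=g\pi(K)g'^{-1}$. Normalizing $m$ by $m(\cdot,1)=I$, we identify $\pi^{-1}(I)$ with $\U$, and the diagonal action of $G$ on it with the usual action. Let $j:E\to\K$ be a slice for $G^2$. By (b), so is $j'(t)=(1,\pi(j(t)))j(t)$, and $j'$ takes values in $\pi^{-1}(I)$. Finally, $(g,g')j'(t)$ lies in $\pi^{-1}(I)$ if and only if $g=g'$. Hence $j'$ is a slice for the action of $G$ on $\U$.
\end{proof}

We call $m\in\D$ {\em normed} if $|m(x,y)|=|x||y|$ for all $x,y\in\HH$.

\begin{corollary}\label{Cret}
The space $\U$ is homeomorphic to two disjoint copies of $\RR^{36}$. The normed multiplications form a strong deformation retract of $\D$.
\end{corollary}

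\begin{proof}
By polar decomposition, $G\to G/\SO(3)$ has a global section and $G/\SO(3)$ consists of two copies of $\RR^9$. This gives the first statement. The two components are interchanged by $\kappa$, so one contains $\HH$ and the other its opposite algebra. By Hurwitz's theorem these are the only normed elements of $\U$.

Every $m\in\D$ can be written uniquely as $m(x,y)=f\,m_0(x,gy)$ with $f\in\GL(\HH)$, $g\in G$, and $m_0\in\U$; indeed, $f=m(\cdot,1)$ and $g=\pi(\ker m)$. So $\D\cong\GL(\HH)\times G\times\U$, and the normed multiplications correspond to $\Or(4)\times\Or(3)\times\{\HH,\HH^{\rm op}\}$. Now retract each factor.
\end{proof}

\section{Arbitrary division algebras}\label{gen}

In the absence of a unity, we have to single out a line in every algebra by other means. We do this by comparing $\K_0$ with a small subspace.

For unit quaternions $a,b,c,d$, let $(a,b,c,d)$ act on the two factors of $\HH\otimes\HH$ by $x\mapsto axb^{-1}$ and $y\mapsto cyd^{-1}$. Identifying unit quaternions up to sign with rotations, we get an action of $\Gamma=\SO(3)^4$ on $\K_0$ that preserves $\K_0^b$. Let $K_w$ be the kernel of the product $xwy$, where $|w|=1$. Then
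$$
(a,b,c,d)K_w=K_{bwc^{-1}},
$$
and these kernels form an orbit $\N\cong\SO(3)$ in $\K_0$. We write $\Gamma_{ab}$, $\Gamma_{cd}$, and $\Gamma_{ac}$ for the subgroups of $\Gamma$ defined by $a=b$, $c=d$, and $a=c$, respectively.

The {\em mirror image} of $m\in\D$ is the multiplication $\overline{m(\bar y,\bar x)}$. The passage to mirror images fixes $\mu$, preserves $\K_0$ and $\N$, and turns $(a,b,c,d)$ into $(d,c,b,a)$.

\begin{lemma}\label{Lab}
The inclusion $\N\to\K_0$ is a $\Gamma_{ab}$-homotopy equivalence and a $\Gamma_{cd}$-homotopy equivalence.
\end{lemma}

\begin{proof}
By mirror symmetry it is enough to consider $\Gamma_{ab}$, which preserves $V\otimes\HH$. Every fibre of $\K\to\K(V,\HH)$ consists of two opposite nonempty open convex cones. They are interchanged by $(\kappa,1)$, so by Remark \ref{Rcomp} they lie in different components of $\K$. Hence $\K_0$ maps onto a component of $\K(V,\HH)$ with convex fibres. By Lemma \ref{Lconv}\,(i), this map is an equivariant homotopy equivalence.

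Let $\Theta$ be the $\GL(V)\times\GL(\HH)$-orbit of the form $q$ on $V\otimes\HH$. Consider the pairs $(K,\theta)\in\K(V,\HH)\times\Theta$ with $\theta$ positive definite on $K$. The projection to $\K(V,\HH)$ has nonempty open convex fibres, by Proposition \ref{Ptame} and Lemma \ref{Lq}. So does the projection to $\Theta$: its fibre is the ball of strict contractions from the positive to the negative spectral subspace of $\theta$, with respect to $\theta$ and $-\theta$. Consequently $\K_0$ is equivariantly homotopy equivalent to the component $\Theta_0$ of $q$.

As a map $\bigwedge^2V\to\bigwedge^2\HH^*$, the form $q$ sends $u\wedge u'$ to $2\langle(u\times u')y,y'\rangle$. Its image is the space of self-dual forms, which determines the conformal structure of $\HH$. Therefore, if $(f,g)$ fixes $q$, then $g$ is conformal, and then so is $f$. Polar decomposition now gives
$$
\Theta_0\cong\RR_{>0}\times\Pos(V)\times\Pos(\HH)\times\Gamma_{ab}\,q,
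$$
so $\Theta_0$ equivariantly deformation retracts onto the orbit $\Gamma_{ab}\,q$. The same formula for $q$ shows that its stabilizer in $\Gamma_{ab}$ is given by $a=b=c$. This is also the stabilizer of $K_1$, so the orbit is isomorphic to $\N$. We have obtained an equivariant homotopy equivalence $\K_0\to\N$. Its restriction to $\N$ is an equivariant self-map of a homogeneous space of a compact Lie group, hence a homeomorphism. The lemma follows.
\end{proof}

The group we really need is $\Gamma_{ac}$, which preserves no hyperplane. The next lemma will show that its isotropy groups do.

\begin{lemma}\label{Lang}
If $(a,b,a,d)$ fixes some $K\in\K_0$, then $a$ and $b$ are conjugate in $\SO(3)$.
\end{lemma}

\begin{proof}
Write $s\sim s'$ if $s'=s^{\pm1}$. For unit quaternions $a,b,c,d$, let the eigenvalues of the corresponding rotations of $V$ be $1$ together with $\alpha^{\pm1}$, $\beta^{\pm1}$, $\gamma^{\pm1}$, and $\delta^{\pm1}$, respectively.

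A subspace $U\subseteq\HH_\CC$ with $\HH_\CC=U\oplus\overline U$ (complex conjugation) is the $i$-eigenspace of a complex structure on $\HH$. Call $U$ {\em positive} if this structure induces the same orientation as left multiplication by $e_1$. Suppose that $\psi(y)=cyd^{-1}$ preserves a positive $U$, with eigenvalues $t_1,t_2$ on it. Then $\psi$ is conjugate, by an orientation preserving map and hence in $\SO(4)$, to ${\rm diag}(t_1,t_2)$ acting on $\HH=\CC\oplus\CC e_2$, where $\CC=\RR+\RR e_1$. The latter map is $y\mapsto c_0yd_0^{-1}$ with $c_0,d_0\in\CC$, $t_1=c_0/d_0$, and $t_2=c_0d_0$. Therefore
\begin{equation}\label{eig}
t_1t_2\sim\gamma,\qquad t_2/t_1\sim\delta .
\end{equation}

Let $(a,b,c,d)$ fix $K=\ker m$, and put $\varphi(x)=axb^{-1}$ and $L_x=m(x,\cdot)$. Since $\e_1\e_2=1$ on $\K_0$, we may choose $m$ of double sign $(+,+)$. There is an $h$ with
$$
L_{\varphi(x)}\psi=hL_x\quad\mbox{for all $x$.}
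$$
It has positive determinant and its integer powers are bounded. Composing $m$ with a positive definite map, we may assume that $h\in\SO(4)$, say $h(z)=a'zd'^{-1}$. Define $\alpha'$ and $\delta'$ accordingly.

Let $x_1,x_2$ be an oriented orthonormal basis of an oriented plane $\Pi\subseteq\HH$. The operator $J=L_{x_1}^{-1}L_{x_2}$ has no real eigenvalues. Let $U$ be the sum of its generalized eigenspaces for the eigenvalues in the upper half-plane. A rotation of the basis changes $J$ by a M\"obius transformation preserving this half-plane. So $U$ depends only on $(K,\Pi)$, and it does so continuously. For $K=K_1$ the operator $J$ is left multiplication by a unit imaginary quaternion. By connectedness, $U$ is always positive. Put $x=x_2+ix_1$. Then $L_x=L_{x_1}(J+i)$ maps $U$ bijectively onto $L_{x_1}U$, which is positive too.

The space $\HH$ is the sum of two planes that are rotated by $\varphi$. If $\Pi$ is one of them, then $\varphi(x)=sx$, where $s^2\sim\alpha\beta$ for one plane and $s^2\sim\alpha\beta^{-1}$ for the other. Moreover, $\psi U=U$ and $hL_x=sL_x\psi$. Hence $h$ has the eigenvalues $st_1,st_2$ on $L_xU$. Applying \eqref{eig} to $\psi$ and to $h$, we find that $\delta'\sim\delta$, and that both $\alpha\beta$ and $\alpha\beta^{-1}$ are among the numbers $\alpha'^{\pm1}\gamma^{\pm1}$. The mirror image of $m$ also has double sign $(+,+)$. It yields that $\alpha'\sim\alpha$, and that both $\delta\gamma$ and $\delta\gamma^{-1}$ are among the numbers $\delta'^{\pm1}\beta^{\pm1}$.

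Now let $\gamma=\alpha$ and suppose that $\beta\not\sim\alpha$. From $\alpha\beta^{\pm1}\in\{\alpha^2,1,\alpha^{-2}\}$ we get $\alpha\beta=\alpha\beta^{-1}=\alpha^{-2}$. Thus $\beta^2=1$ and $\beta=\alpha^{-3}$. Next, from $\delta\alpha^{\pm1}\in\{\delta\beta,\delta^{-1}\beta\}$ we get $\delta\alpha=\delta\alpha^{-1}=\delta^{-1}\beta$. So $\alpha^2=1$ and $\beta=\alpha$, a contradiction.
\end{proof}

We shall use the equivariant Whitehead theorem in the following form \cite{Il}, \cite[Section II.2]{tD}. Let a compact Lie group act smoothly on two manifolds. If an equivariant map between them induces a homotopy equivalence of the fixed point sets of every closed subgroup, then it is an equivariant homotopy equivalence.

By $\pm\SO(3)$ we denote the subgroup $\{\pm Q\mid Q\in\SO(3)\}$ of $\SO(4)$. It acts on $E$ through $\SO(3)$, with $-I$ acting trivially.

\begin{lemma}\label{Ldiag}
For the diagonal action of $\SO(4)$ on $\HH\otimes\HH$ we have
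$$
\K_0^b=\SO(4)\times_{\pm\SO(3)}E .
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be a closed subgroup of $\Gamma_{ac}$ with a fixed point in $\K_0$. By Lemma \ref{Lang}, the representations $a,b:\Lambda\to\SO(3)$ have the same character, so they are conjugate in $\SO(3)$. Conjugating $\Lambda$ by an element of
$$
\Gamma_b=\{(1,b,1,1)\mid b\in\SO(3)\}
$$
we can thus move it into $\Gamma_{ab}$. By Lemma \ref{Lab}, the inclusion $\N^\Lambda\to\K_0^\Lambda$ is a homotopy equivalence. For all other closed subgroups of $\Gamma_{ac}$ both fixed point sets are empty. The Whitehead theorem therefore gives a $\Gamma_{ac}$-map $r:\K_0\to\N$. Lemma \ref{Lab} also gives a $\Gamma_{cd}$-map $r':\K_0\to\N$. Put
$$
S=\K_0^b\cap r^{-1}(K_1),\qquad S'=\K_0^b\cap r'^{-1}(K_1).
$$
Both sets are invariant under the diagonal subgroup $\SO(3)$ of $\Gamma$.

The group $\Gamma_b$ lies in $\Gamma_{ac}\cap\Gamma_{cd}$, is normalized by the diagonal, and acts simply transitively on $\N$. Hence $S\cong\K_0^b/\Gamma_b\cong S'$ as $\SO(3)$-spaces. The subgroup $\{(a,a,1,1)\}$ of $\Gamma_{cd}$ is also normalized by the diagonal and simply transitive on $\N$. So $S'$ is isomorphic to the quotient of $\K_0^b$ by this subgroup, which is $E$ by Remark \ref{Rcomp}. Thus $S\cong E$.

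Finally, $\SO(4)$ acts through the subgroup $\{(a,b,a,b)\}$ of $\Gamma_{ac}$. It is transitive on $\N$, and the stabilizer of $K_1$ is $\pm\SO(3)$. By (a), $S$ is the desired slice.
\end{proof}

We are ready for the main theorem. Let
$$
Z=\SO(4)\times\Pos(\HH)\times\Pos(\HH)\times E,
$$
and let $\pm\SO(3)$ act on $Z$ by
$$
(\pm Q)(u,p,p',t)=\bigl(\pm QuQ^{-1},\,QpQ^{-1},\,Qp'Q^{-1},\,(Q\otimes Q\otimes Q)t\bigr).
$$
By $\D^\e$ we denote the set of multiplications of double sign $\e$.

\begin{theorem}\label{MT}
For each of the four double signs $\e$ we have $\D^\e=\GL(\HH)\times_{\pm\SO(3)}Z$. Thus there are continuous families of division algebras $A^\e_z$, $z\in Z$, such that:
\begin{enumerate}
\item[(i)] every four-dimensional real division algebra is isomorphic to some $A^\e_z$, with a unique $\e$;
\item[(ii)] the isomorphisms $A^\e_z\to A^\e_{z'}$ are exactly the elements of $\pm\SO(3)$ taking $z$ to $z'$;
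\item[(iii)] the space $\D/\GL(\HH)$ of isomorphism classes is homeomorphic to four disjoint copies of
$$
\bigl(\SO(3)^2\times\Pos(\HH)^2\times(\RR^3\otimes\RR^3\otimes\RR^3)\bigr)/\SO(3),
$$
where $\SO(3)$ acts on $\SO(3)^2\times\Pos(\HH)^2$ by simultaneous conjugation.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $m$ with the trilinear form $T(x,y,z)=\langle m(x,y),z\rangle$. Let $\D_b$ be the set of those $m\in\D$ that have norm $1$ and for which all three inner products of Lemma \ref{LKN} are standard, and let $\D_b^\e=\D_b\cap\D^\e$. By that lemma, every $T\in\D$ is uniquely of the form
$$
T(x,y,z)=\lambda T_0(p_1x,p_2y,p_3z),\qquad\lambda>0,\ p_i\in\Pos(\HH),\ T_0\in\D_b.
$$
The inner product $\lambda^2\langle p_1x,p_1y\rangle$ depends $\GL(\HH)$-equivariantly on $T$. So (a) gives
$$
\D^\e=\GL(\HH)\times_{\Or(4)}\bigl(\Pos(\HH)^2\times\D_b^\e\bigr).
$$
In view of (c), it remains to show that
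\begin{equation}\label{last}
\D_b^\e=\Or(4)\times_{\pm\SO(3)}(\SO(4)\times E).
\end{equation}

Suppose first that $\e_1=\e_2$. By Remark \ref{Rcomp}, this means that the kernel lies in the component of $xy$ or in that of $\bar x\bar y$. These two components are interchanged by $\kappa\in\Or(4)$. By Lemma \ref{Ldiag}, the balanced kernels in them form the space $\Or(4)\times_{\pm\SO(3)}E$, with a slice $j:E\to\K_0^b$. The elements of $\D_b$ with kernel $j(t)$ are the maps $u\circ m_t$, $u\in\Or(4)$, where $m_t$ is the only one among them for which $m_t(1,\cdot)$ is positive definite. The map $t\mapsto m_t$ is continuous and $\SO(3)$-equivariant, so
$$
(\pm Q)\cdot(u\circ m_t)=(\pm QuQ^{-1})\circ m_{Qt}.
$$
The double sign of $u\circ m_t$ is $(+,+)$ for $u\in\SO(4)$, and $(-,-)$ for $u\in\kappa\SO(4)$. As $\kappa$ commutes with $\pm\SO(3)$, we obtain \eqref{last} in both cases.

To treat the other two signs, let $\e_3$ be the sign of the determinant of the bilinear form $T(\cdot,\cdot,z)$, $z\neq0$. The product $\e_1\e_2\e_3$ is locally constant, is unchanged by isotopy, and equals $-1$ for $\HH$. By the proof of Corollary \ref{Cret}, every component of $\D$ contains an isotope of $\HH$. Hence $\e_1\e_2\e_3=-1$ throughout. A permutation of the three arguments of $T$ preserves $\D_b$, commutes with $\Or(4)$, and permutes the $\e_i$. The sets with signs $(+,-,+)$ and $(-,+,+)$ are therefore $\Or(4)$-homeomorphic to the one with signs $(+,+,-)$. This proves \eqref{last} in general.

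Statements (i) and (ii) are now immediate, and (iii) follows from $\SO(4)/\{\pm I\}\cong\SO(3)^2$.
\end{proof}

The isotopes of $\HH$ with a given double sign are known to be classified by the action of $\SO(3)$ on $\SO(3)^2\times\Pos(\HH)^2$ \cite{Da2,DD}. Theorem \ref{MT} says that one $3\times3\times3$ tensor is all that has to be added in order to reach every division algebra. We close with three direct consequences. For the first one, note that $-I$ acts freely on $Z$.

\begin{corollary}
The automorphism group of a four-dimensional real division algebra is isomorphic to a closed subgroup of $\SO(3)$, and it leaves a line invariant.
\end{corollary}

\begin{corollary}
A four-dimensional real division algebra can be deformed, through division algebras, into an isomorphic copy of another one if and only if the two have the same double sign.
\end{corollary}

The analogue of the last corollary in dimension $2$ is false \cite{DD}.

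\begin{corollary}
The four categories of four-dimensional real division algebras of fixed double sign, with isomorphisms as morphisms, are equivalent to each other.
\end{corollary}

\end{document}
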